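# Factorization-Free Tests for the Sign of $\cos\gamma$ and for the Electroweak Penguin in $B\to K^*\rho$ Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou and Yang proposed orderings of $B\to VV$ rates as tests for $\cos\gamma<0$ under factorization. We give tests that hold for arbitrary strong phases, QCD penguins and annihilation amplitudes. Isospin determines the $I=3/2$ polarization matrix of $B\to K^*\rho$ through four linear equations in time-integrated, self-tagged angular data. The transverse amplitude from $\gamma\to\rho^0$ conversion then supplies a phase reference between $B$ and $\bar B$ decays. With the tree amplitude taken from $B^+\to\rho^+\rho^0$, we obtain $\sin^2\gamma$ in closed form without assuming a value for the electroweak penguin. We also obtain the complex electroweak penguin to tree ratio, up to the discrete ambiguity in $\gamma$, and exact criteria for the sign of $\cos\gamma$. A sum rule relates CP violation in the $I=3/2$ channel to the $B\to K^*\gamma$ rate and predicts a large effect for any strong phases.

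## I. Introduction

All four $B\to K^*\rho$ modes have been observed. LHCb has performed amplitude analyses of the two with a $\rho^0$, and finds a CP asymmetry of about 50% in $B^+\to K^{*+}\rho^0$ [1,2]. Tree–penguin interference in these modes is therefore large.

Hou and Yang [3] proposed using this interference to test the sign of $\cos\gamma$. Within naive factorization they found that $\cos\gamma<0$ favors orderings such as $\rho^+\omega<\rho^+\rho^0$ and $K^{*+}\rho^{-,0}>K^{*0}\rho^+$, and that $K^{*+}\rho^0\simeq K^{*+}\rho^-$ would signal the electroweak penguin (EWP). Tree-level decays have since given $\gamma\simeq65^\circ$ [4]. Charmless decays remain of interest as a loop-sensitive check, but their penguin amplitudes are poorly understood. A recent global SU(3) fit to $B\to VV$ data fails at $5.2\sigma$ [5]. A useful test should assume nothing about these amplitudes.

Several methods go part of the way.

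- Neubert and Rosner [6] related the $I=3/2$ EWP in $B\to K\pi$ to the tree amplitude (see also [7]). Their extraction of $\gamma$ assumes that $B^+\to K^0\pi^+$ has no weak phase.
- The extraction of the EWP in Ref. [8] takes $\gamma$ as input, and uses further hadronic input or a mixing-induced asymmetry.
- The $K^*\pi$ Dalitz methods [9] cancel the QCD penguin but take the EWP from theory. They connect $B$ with $\bar B$ through the self-conjugate state $K_S\pi^+\pi^-$ or through an amplitude assumed to be pure penguin.
- Atwood and Soni [10] used helicity interference to fix phases between different $VV$ modes. They neglect the EWP in the $\rho^\pm$ modes and need a time-dependent measurement.
- Kim et al. [11], the work closest to ours, noted that the $K^*\rho$ isospin quadrangle can be solved using three helicities. They take $\gamma$ as input and neglect the weak phase in $K^{*0}\rho^+$.

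In this paper $\gamma$ and the EWP are both outputs, no decay is assumed to be pure penguin, and no time dependence is needed. The main new step uses the photon conversion amplitude found by Beneke, Rohrer and Yang [12] as a phase reference. We also solve the quadrangle linearly from only two helicities, which matters because the third is expected to be very small.

Section II states the assumptions. Section III shows why rates are not enough. Section IV derives the results, and Sec. V discusses their limitations.

## II. Theoretical framework

We keep the longitudinal amplitude ($0$) and the transverse amplitude favored by $V-A$ ($t$), and write them as a vector $A=(A_0,A_t)$. Isospin acts on each helicity separately, so omitting the third one is not an approximation. A bar denotes the CP-conjugate decay and helicities, with phases chosen so that $\bar A=A$ if CP is conserved. Squared moduli are branching ratios, those of the $B^0$ being multiplied by the lifetime ratio $1.076$.

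With $\rho^0=(u\bar u-d\bar d)/\sqrt2$, define

$$
\begin{aligned}
A_1&=A(B^+\to K^{*0}\rho^+), & A_2&=\sqrt2\,A(B^+\to K^{*+}\rho^0),\\
A_3&=A(B^0\to K^{*+}\rho^-), & A_4&=-\sqrt2\,A(B^0\to K^{*0}\rho^0).
\end{aligned}\tag{2.1}
$$

All four modes are self-tagging when $K^{*0}\to K^+\pi^-$ is used. Their angular distributions give the matrices $M_i=A_iA_i^\dagger$, but not the overall phase of any $A_i$. We take the usual twofold ambiguity of an angular fit to be resolved, for example by $S$-wave interference.

Any interaction with $\Delta I\le1$ obeys the quadrangle relation [13]

$$
N\equiv A_2-A_1=A_3-A_4,\qquad \bar N\equiv\bar A_2-\bar A_1=\bar A_3-\bar A_4 ,\tag{2.2}
$$

where $N$ is proportional to the $I=3/2$ amplitude. *We leave $A_1$, $A_4$, $\bar A_1$ and $\bar A_4$ completely arbitrary.* This allows any QCD penguin, annihilation or rescattering amplitude, and any isoscalar new physics.

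After eliminating $V_{tb}^*V_{ts}$ by unitarity,

$$
N=e^{i\gamma}T+W,\qquad \bar N=e^{-i\gamma}T+W .\tag{2.3}
$$

Here $T$ is the $V_{ub}^*V_{us}$ (tree) term and $W$ is the $V_{cb}^*V_{cs}$ (EWP) term. For $T_0\ne0$ we define three complex numbers,

$$
w_T=\frac{T_t}{T_0},\qquad q=-\frac{W_0}{T_0},\qquad E=W_t+qT_t .\tag{2.4}
$$

Equations (2.2)–(2.4) use only isospin and CKM unitarity. Three further inputs are available, and each result below states which of them it needs.

**The tree amplitude.** A $J=0$ pair of vector mesons with equal helicities is symmetric in flavor. The SU(3) relation of Refs. [14,6] therefore holds for each helicity:

$$
\sqrt2\,\tilde\lambda\,A(B^+\to\rho^+\rho^0)=e^{i\gamma}T-\tilde\lambda^2W,\qquad \tilde\lambda=|V_{us}/V_{ud}|=0.231 .\tag{2.5}
$$

This $I=2$ mode has no QCD penguin. It gives $|T_0|$ and $w_T$, up to the small $\tilde\lambda^2$ term treated in Sec. IV E. From ${\rm Br}=24\times10^{-6}$ and $f_L=0.95$ [4] we get $|T_0|\simeq1.5\times10^{-3}$ and $|w_T|\lesssim0.23$.

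**The ratio $q$.** In the SU(3) limit the dominant EWP operators contribute $-qT$ to $W$, with [6]

$$
q=-\frac32\,\frac{c_9+c_{10}}{c_1+c_2}\left|\frac{V_{cb}V_{cs}}{V_{ub}V_{us}}\right|>0 .\tag{2.6}
$$

For illustration we use $q=0.63$, the central value of Ref. [6].

Reference [5] uses such a proportionality on the basis of isospin alone, which we do not. If $\tilde O_{1,2}$ are the isovector parts of the two tree operators, the isovector tree and EWP interactions are $c_1\tilde O_1+c_2\tilde O_2$ and $\frac32(c_{10}\tilde O_1+c_9\tilde O_2)$. They are proportional only if $c_1c_9=c_2c_{10}$, which is far from true. SU(3) is needed to remove $\tilde O_1-\tilde O_2$.

**The photon amplitude.** The term $-qT$ cancels in $E$. What remains is mainly $B\to K^*\gamma$ followed by $\gamma\to\rho^0$, whose pole occurs only in the transverse helicity. At leading power this amplitude is the radiative one multiplied by $ef_\rho/m_\rho$ [12], so that

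$$
|E|^2\simeq\frac{4\pi\alpha f_\rho^2}{m_\rho^2}\,{\rm Br}(K^*\gamma)=\frac{6\,\Gamma(\rho\to e^+e^-)}{\alpha\, m_\rho}\,{\rm Br}(K^*\gamma).\tag{2.7}
$$

With $\Gamma(\rho\to e^+e^-)=7.04$ keV and ${\rm Br}(K^*\gamma)=3.9\times10^{-5}$ [4], we find $|E|\simeq0.54\times10^{-3}$ and $|E/T_0|\simeq0.35$. Most of our results need only $E\neq0$.

## III. Comparison of $B\to K^*\rho$ Rates with Data

The orderings of Ref. [3] give no clear verdict today. In units of $10^{-6}$ [4], $\rho^+\omega=15.9\pm2.1$ lies below $\rho^+\rho^0=24.0\pm1.9$, as was expected for $\cos\gamma<0$. On the other hand, $K^{*+}\rho^0$ lies below $K^{*0}\rho^+$.

More precise $K^*\rho$ rates would not settle the question without assumptions on the penguin. Consider the following example, in units of $1.15\times10^{-4}$:

$$
\begin{gathered}
A_1=(18,\,19),\quad A_2=(21-12i,\,14),\quad A_3=(14-10i,\,19),\quad A_4=(11+2i,\,24),\\
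\bar A_i=A_i^*,\qquad T=(-13,\,0),\qquad W=(8,\,-5),\qquad e^{i\gamma}=(5+12i)/13 .
\end{gathered}\tag{3.1}
$$

It satisfies Eqs. (2.2) and (2.3) with $N=(3-12i,-5)$, $q=8/13$, $E=-5$ and $\gamma\simeq67^\circ$. It is not a fit: it has no strong phases and hence no rate asymmetries. Table I shows that its CP-averaged observables are realistic.

**Table I.** The example (3.1) and the data [1,4]. Branching ratios are in units of $10^{-6}$.

| Mode | Br, example | Br, data | $f_L$, example | $f_L$, data |
|---|---|---|---|---|
| $K^{*0}\rho^+$ | 9.1 | $9.2\pm1.5$ | 0.47 | $0.48\pm0.08$ |
| $K^{*+}\rho^0$ | 5.2 | $4.6\pm1.1$ | 0.75 | $0.72\pm0.03$ |
| $K^{*+}\rho^-$ | 8.1 | $10.3\pm2.6$ | 0.45 | $0.38\pm0.13$ |
| $K^{*0}\rho^0$ | 4.3 | $3.9\pm1.3$ | 0.18 | $0.17\pm0.03$ |

Now keep $T$ and $W$ fixed and replace $\gamma$ by $\gamma'$. The transverse amplitudes need not change, while $|N_0|^2=233-208\cos\gamma'$. The longitudinal moduli can be kept if triangles with sides $(18,\sqrt{585},|N_0|)$ and $(\sqrt{125},\sqrt{296},|N_0|)$ exist. Since $|N_0|\le21$, the only condition is $|N_0|\ge\sqrt{585}-18$, which holds for $\cos\gamma'\le0.936$. The barred amplitudes are again obtained by complex conjugation.

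Thus, *all sixteen helicity rates of the example are reproduced exactly for every $\gamma'$ between $21^\circ$ and $180^\circ$.* The missing information lies in the interference between helicities.

## IV. Analysis of $\gamma$-dependence of the Angular Distributions

### A. $B\to K^*\rho$ Modes and the Isospin Quadrangle

Write $x\wedge y=x_0y_t-x_ty_0$. On Hermitian $2\times2$ matrices introduce the nondegenerate real bilinear form

$$
\langle M,M'\rangle=M_{00}M'_{tt}+M_{tt}M'_{00}-2\,{\rm Re}\,(M_{0t}M'^{\,*}_{0t}).\tag{4.1}
$$

It satisfies $\langle xx^\dagger,yy^\dagger\rangle=|x\wedge y|^2$ and $\langle M,M\rangle=2\det M$. With $d_{ij}=A_i\wedge A_j$, the Gram matrix $G_{ij}=\langle M_i,M_j\rangle=|d_{ij}|^2$ is measurable.

Equation (2.2) gives $N\wedge A_1=N\wedge A_2=-d_{12}$ and $N\wedge A_3=N\wedge A_4=d_{34}$. The $I=3/2$ polarization matrix $X=NN^\dagger$ therefore obeys four *linear* equations,

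$$
\langle X,M_i\rangle=b_i,\qquad b=(G_{12},G_{12},G_{34},G_{34}).\tag{4.2}
$$

They have a unique solution when $\det G\ne0$. Since $G$ is symmetric with zero diagonal,

$$
\det G=(G_{13}G_{24}-G_{12}G_{34}-G_{14}G_{23})^2-4\,G_{12}G_{34}G_{14}G_{23}.
$$

The identity $d_{13}d_{24}=d_{12}d_{34}+d_{14}d_{23}$ turns this into

$$
\det G=-4\Delta^2,\qquad \Delta={\rm Im}\,(d_{12}d_{34}d_{14}^*d_{23}^*).\tag{4.3}
$$

For $\Delta\neq0$ the $M_i$ form a basis of the Hermitian matrices, and

$$
X=\sum_{i=1}^4(G^{-1}b)_i\,M_i .\tag{4.4}
$$

Because $X$ has rank one, $\langle X,X\rangle=0$, that is,

$$
b^{\sf T}G^{-1}b=0 .\tag{4.5}
$$

Let us show that Eq. (4.5) is also sufficient for the quadrangle to close. Take any four matrices $M_i=A_iA_i^\dagger$ with $\Delta\ne0$ that obey it, and define $X$ by Eq. (4.4). Then $\det X=0$, so $X=\pm NN^\dagger$ for some $N$. The sign is positive because $\langle X,M_1\rangle=G_{12}>0$.

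As $d_{12}\neq0$, there is a unique expansion $N=x_2A_2-x_1A_1$. The first two equations of (4.2) then read $|x_2|=|x_1|=1$. In the same way $N=x_3A_3-x_4A_4$ with $|x_3|=|x_4|=1$. The rephased vectors $x_iA_i$ satisfy Eq. (2.2), and the $x_i$ are unique up to the phase of $N$.

Thus, *for $\Delta\ne0$, Eq. (4.5) is necessary and sufficient for isospin closure in these two helicities. It leaves no discrete ambiguity, and $X$ is the rational function (4.4) of the data.* The same construction, with $\bar\Delta\ne0$, gives $\bar X=\bar N\bar N^\dagger$.

The condition $\Delta\ne0$ is generic. In the example (3.1),

$$
d_{12}d_{34}=44715+69822\,i,\qquad d_{14}d_{23}=41925-27338\,i .
$$

These differ in phase by $90.5^\circ$, so $|\Delta|$ is almost as large as the moduli allow, although there are no strong phases. An invertible linear map of helicity space multiplies $\Delta$ by a positive number, and can take this $N$ to any other nonzero vector. Hence for every $N\neq0$, $\Delta$ is a nonzero real polynomial in the components of $A_1$ and $A_4$. It vanishes only on a set of measure zero.

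### B. $B\to K^*\rho$ and $\rho^+\rho^0$ Modes

It remains to connect the $B$ and $\bar B$ quadrangles. Assume $E\sin\gamma\neq0$ and $X_{00}\bar X_{00}\ne0$, and put $z_\pm=e^{\pm i\gamma}-q$. Equations (2.3) and (2.4) give

$$
N=z_+T+(0,E),\qquad \bar N=z_-T+(0,E).\tag{4.6}
$$

The ratios $w=N_t/N_0=X_{t0}/X_{00}$ and $\bar w=\bar X_{t0}/\bar X_{00}$ are measured. By Eq. (4.6),

$$
w=w_T+\frac{E}{z_+T_0},\qquad \bar w=w_T+\frac{E}{z_-T_0},\qquad \bar w-w=\frac{2i\sin\gamma}{z_+z_-}\,\frac{E}{T_0}\neq0 .\tag{4.7}
$$

The photon amplitude is the same for $B$ and $\bar B$, so it acts as a common reference. Its size and strong phase cancel in the ratio

$$
\kappa\equiv i\,\frac{w+\bar w-2w_T}{\bar w-w}=i\,\frac{z_++z_-}{z_+-z_-}=\frac{\cos\gamma-q}{\sin\gamma}.\tag{4.8}
$$

Since $z_\pm=\sin\gamma\,(\kappa\pm i)$, the longitudinal $I=3/2$ rate gives

$$
R\equiv\frac{X_{00}+\bar X_{00}}{2|T_0|^2}=1-2\,{\rm Re}\,q\,\cos\gamma+|q|^2=\sin^2\gamma\,(1+|\kappa|^2).\tag{4.9}
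$$

Combining the two, we reach the main result:

$$
\boxed{\;\sin^2\gamma=\frac{R}{1+|\kappa|^2},\qquad q=\cos\gamma-\kappa\sin\gamma\;}\tag{4.10}
$$

*Given only $|T_0|$ and $w_T$, the angular data determine $\sin^2\gamma$ for an arbitrary complex $q$, an arbitrary $E\ne0$, and arbitrary $A_1,A_4,\bar A_1,\bar A_4$, provided $\Delta\bar\Delta X_{00}\bar X_{00}\neq0$. For each allowed $\gamma$ they determine $q$.*

Nothing more can be extracted from these inputs. The replacements

$$
(\gamma,T,W)\to(\gamma+\pi,-T,W),\qquad (\gamma,T,W)\to(\pi-\gamma,\,T,\,W+2\cos\gamma\,T)\tag{4.11}
$$

leave $N$, $\bar N$, $|T_0|$ and $w_T$ unchanged, and they generate all solutions of Eq. (4.10). They are instances of reparametrization invariance [15].

As a check, the example has $w=\bar w^*=-(15+60i)/153$ and $w_T=0$. Hence $\kappa=-1/4$ and $R=153/169$, and Eq. (4.10) returns $\sin^2\gamma=144/169$.

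We also obtain $N_0/\bar N_0=(\kappa+i)/(\kappa-i)$, which fixes all eight decay amplitudes up to one common phase. The difference $A_1-\bar A_1$, which is set to zero in Refs. [11,12], thus becomes measurable.

### C. $B\to K^*\gamma$ and the Electroweak Penguin

From Eq. (2.3), $N\wedge\bar N=2i\sin\gamma\;T\wedge W=2i\sin\gamma\;T_0E$. Since $\det(X+\bar X)=\langle X,\bar X\rangle$, this gives the sum rule

$$
\det(X+\bar X)=4\sin^2\gamma\,|T_0|^2|E|^2 .\tag{4.12}
$$

The left side comes from $K^*\rho$ data. The right side is fixed by the longitudinal $\rho^+\rho^0$ rate and the $K^*\gamma$ rate, through Eqs. (2.5) and (2.7). Neither $q$, $w_T$ nor any strong phase appears.

Equivalently, for $\gamma=65^\circ$, $q=0.63$ and $|E/T_0|=0.35$, Eq. (4.7) predicts

$$
|\bar w-w|\simeq0.7 .\tag{4.13}
$$

Thus, *the $I=3/2$ polarization states of $B$ and $\bar B$ must differ by a large amount, whatever the strong phases are.* They would coincide if $W$ vanished. This replaces the model-dependent EWP signal $K^{*+}\rho^0\simeq K^{*+}\rho^-$.

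Isospin alone also bounds the EWP from below, in the spirit of the new physics bounds of Ref. [16]. We have $2i\sin\gamma\,W=e^{i\gamma}\bar N-e^{-i\gamma}N$ and $|N^\dagger\bar N|^2={\rm tr}\,X\bar X$. Therefore

$$
\|W\|^2\ge\frac{{\rm tr}\,X+{\rm tr}\,\bar X-2\sqrt{{\rm tr}\,X\bar X}}{4\sin^2\gamma}.\tag{4.14}
$$

The bound is optimal. Without information on $T$ the relative phase of $N$ and $\bar N$ is free, and one choice of it gives equality.

Finally, Eqs. (4.9) and (4.12) imply

$$
S\equiv\frac{\det(X+\bar X)}{2|E|^2\,(X_{00}+\bar X_{00})}=\frac{1}{1+|\kappa|^2}.\tag{4.15}
$$

This relation between observables is independent of $\gamma$, $q$ and $|T_0|$. It checks the inputs $w_T$ and $|E|$ against each other.

### D. Tests for $\cos\gamma<0$

By Eq. (4.11), the sign of $\cos\gamma$ cannot be found without some knowledge of $q$. Let $q_r={\rm Re}\,q$ and suppose $q_r>0$, as in Eq. (2.6). There are four tests.

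**(i) Using $|T_0|$.** Equation (4.9) gives $2q_r\cos\gamma=1+|q|^2-R$. Hence

$$
\cos\gamma<0\iff R>1+|q|^2 .\tag{4.16}
$$

In particular, $R\le1$ proves $\cos\gamma>0$ for every $q$ with positive real part.

**(ii) Using $w_T$.** Let $0<\gamma<\pi$ and $q_r<1$. The derivative of ${\rm Re}\,\kappa$ with respect to $\gamma$ is $(q_r\cos\gamma-1)/\sin^2\gamma<0$, and ${\rm Re}\,\kappa=-q_r$ at $\gamma=\pi/2$. Hence $\gamma$ is uniquely determined, and

$$
\cos\gamma<0\iff{\rm Re}\,\kappa<-q_r .\tag{4.17}
$$

**(iii) Using $|E|$, with no $\rho\rho$ data.** If $\cos\gamma<0$, then $|\kappa|\ge(|\cos\gamma|+q_r)/|\sin\gamma|>q_r$. By Eq. (4.15),

$$
\cos\gamma<0\ \Longrightarrow\ S<\frac1{1+q_r^2}.\tag{4.18}
$$

**(iv) Using $|T_0|$, $w_T$ and only the sign of $q_r$.** Equation (4.10) determines both $|\cos\gamma|$ and $|\cos\gamma-q_r|=|{\rm Re}\,\kappa\,\sin\gamma|$. If the second is smaller than the first, $\cos\gamma$ and $q_r$ have the same sign. For $\gamma=65^\circ$ and $q=0.63$ the two numbers are $0.42$ and $0.21$, so this condition is met.

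**Table II.** The test observables for $q=0.63$. The middle row gives the thresholds.

| $\gamma$ | $R$ | $\kappa$ | $S$ |
|---|---|---|---|
| $65^\circ$ | 0.86 | $-0.23$ | 0.95 |
| $90^\circ$ | 1.40 | $-0.63$ | 0.72 |
| $120^\circ$ | 2.03 | $-1.30$ | 0.37 |

### E. Various Corrections

The algebra above is exact, but its inputs are not. The numbers in this subsection are estimates.

**Errors in the inputs.** An error $\delta w_T$ shifts $\kappa$ by exactly $-2i\,\delta w_T/(\bar w-w)$, while $R\propto|T_0|^{-2}$ and $S\propto|E|^{-2}$. At $\gamma=65^\circ$ and fixed $q$, the thresholds of Table II are reached only in the following cases:

- test (i), if $|T_0|$ is wrong by a factor of $1.27$;
- test (ii), if $|\delta w_T|\simeq0.15$, about two thirds of the largest value allowed for $|w_T|$ itself;
- test (iii), if $|E|$ is wrong by a factor of $1.15$.

Test (iii) is the most exposed. Besides power corrections to Eq. (2.7), a difference of $0.1$ between the longitudinal and transverse four-quark EWP ratios changes $E$ by up to 7%.

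**The $\tilde\lambda^2$ term in Eq. (2.5).** This term multiplies the CP-averaged longitudinal $\rho^+\rho^0$ rate by about $1+2\tilde\lambda^2q_r\cos\gamma\simeq1.03$. It shifts the CP-averaged helicity ratio by about $-\tilde\lambda^2\cos\gamma\,E/T_0$, and hence $\kappa$ by about $0.02$. Both shifts can be corrected for.

**Isospin breaking.** The quark mass difference acts on the dominant isoscalar penguin as a $\Delta I=1$ perturbation. At first order it preserves Eq. (2.2) and contributes to $W$. It therefore changes the measured $q$ but not the extracted $\sin^2\gamma$. Terms with $\Delta I=2$ arise at order $\alpha$, or from the mass difference acting on isovector amplitudes. We have not computed them; Eq. (4.5) provides a check on them.

**Experimental errors.** Rescaling $M_i\to(1+\epsilon_i)M_i$ in Eq. (4.2) and solving for the example gives

$$
\delta X_{00}/X_{00}\simeq0.86\,\epsilon_1-2.10\,\epsilon_2+2.56\,\epsilon_3-0.32\,\epsilon_4 .\tag{4.19}
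$$

Independent 3% errors on the four rates thus give a 10% error on $X_{00}$. Errors on the angular coefficients come in addition.

## V. Discussion and Conclusion

We do not extract a value of $\gamma$ from present data. To our knowledge the helicity interference terms have not been measured in $K^{*0}\rho^+$, $K^{*+}\rho^-$ or $\rho^+\rho^0$. Those of the first two modes are needed for all the tests, and those of $\rho^+\rho^0$ for tests (ii) and (iv). These modes contain neutral pions and are suited to Belle II. We have made no sensitivity study.

Nor will the method match the precision of $B\to DK$. A 10% SU(3) error in $|T_0|$ shifts $\cos\gamma$ by about $0.14$ in test (i). Its use is to check $\gamma$ and the EWP in $b\to s$ decays independently of the amplitudes that make $B\to VV$ data hard to interpret. If Eq. (4.5), (4.12) or (4.15) fails, or if the extracted $\gamma$ or $q$ is anomalous, charming penguins and annihilation cannot be the cause.

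In conclusion, the $I=3/2$ polarization matrices of $B\to K^*\rho$ follow linearly from two helicities, and photon conversion fixes the phase between $B$ and $\bar B$. Equation (4.10) then gives $\sin^2\gamma$ and the EWP from self-tagged, time-integrated data, with SU(3) applied only to the tree amplitude. Equations (4.16)–(4.18) replace the rate orderings of Ref. [3] as tests for $\cos\gamma<0$, and Eq. (4.12) replaces its test for the electroweak penguin.
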